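\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\La}{\Lambda}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Stability of the split property without Lieb-Robinson bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Moon's theorem that the dynamics of a power-law decaying interaction carries split factor states of a spin chain to split factor states. The proof needs only a bound on the coupling between the two half-chains. It covers every decay exponent greater than $2$, and we show that this range is optimal.
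\end{abstract}

\maketitle

\section{Introduction}

The split property says that a state of a spin chain is quasi-equivalent to a product of states of the two half-chains. Matsui established it for unique gapped ground states of finite-range interactions \cite{Ma2}, and Ogata used it to define a $\zz_2$-index for symmetry protected topological (SPT) phases \cite{O}. To extend the index to interactions of infinite range, Moon proved that split factor states remain split under the dynamics of an interaction decaying with exponent $\beta>3$ \cite[Theorem 2.3]{Mo}.

\medskip

Moon's proof compares the full and the decoupled dynamics on observables far from the cut, by means of support-independent Lieb-Robinson bounds. The shortest earlier route known to us is the factorization method of \cite{O}, also used in \cite{KSY, NO}. There one constructs the dynamics of each half-chain, shows that the coupling between them converges in norm, solves an interaction picture equation in the quasi-local algebra, and passes to the infinite-volume limit to conclude that the full and decoupled dynamics differ by an inner automorphism. That method can also be carried out for all $\beta>2$.

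\medskip

The purpose of this note is to show that none of these constructions is needed. Our argument rests on two observations. A factor state within norm distance $2/3$ of a product state is already split (Lemma \ref{lem:near}). A product state that is evolved for a short time stays within this distance of some product state (Lemma \ref{lem:short}). Finitely many short steps then give the main result, Theorem \ref{thm:main}, which contains Moon's theorem. As in \cite{Mo}, the dynamics of the whole chain is given by hypothesis. The proof uses no locality estimate, no infinite half-chain dynamics and no intertwining unitary.

\medskip

Both observations have precedents. The closest to the first is \cite[Proposition VI.1]{LYE}, where Liu, Yi and Else derive the split property from an area law for mutual information, using the fact that two factor states are either disjoint or quasi-equivalent. We use the same dichotomy, with the norm in place of relative entropy. The second is an elementary relative of the bounds on entangling rates in \cite{B, VMV, GFBG}. Comparison with the decoupled chain is the starting point of \cite{O, Mo}, and bounded coupling across a cut is a classical hypothesis in the theory of KMS states \cite{A}. Our contribution is to combine the two observations and iterate in time; we have not found this argument in the literature.

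\medskip

The proof of the theorem occupies Sections 2.1 and 2.2. The rest of the note contains two supplements: a counterexample at $\beta=2$, and the invariance of the $\zz_2$-index.

\subsection{Notations and assumptions}

Fix $d\geq 2$. For a finite set $X\subset\zz$ put $\A_X=\bigotimes_{x\in X}M_d(\cc)$. The quasi-local algebra is $\A_\zz=\A_L\otimes\A_R$, where $L=(-\infty,0]\cap\zz$ and $R=[1,\infty)\cap\zz$. The restrictions of a state $\omega$ to the two factors are written $\omega|_L$ and $\omega|_R$. A \emph{product state} is a state $\psi$ with $\psi(AB)=\psi(A)\psi(B)$ for all $A\in\A_L$ and $B\in\A_R$, that is, $\psi=\psi|_L\otimes\psi|_R$.

\medskip

An interaction $\Phi$ assigns to each finite $Z\subset \zz$ a self-adjoint element $\Phi(Z,t)\in\A_Z$, continuous in $t\in[0,1]$. Power-law decay is measured, as in \cite{Mo}, by
\begin{equation}
\norm{\Phi}_{0,\beta}=\sup_{x,y\in\zz}\,(1+|x-y|)^\beta\sum_{Z\ni x,y}\ \sup_{t\in[0,1]}\norm{\Phi(Z,t)}.
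\end{equation}
Let $\La$ run through the intervals $[-n,n]\cap\zz$. The local Hamiltonian, the coupling across the cut, and the size of that coupling are
\begin{equation}
H_\La(t)=\sum_{Z\subset\La}\Phi(Z,t),\qquad
V_\La(t)=\sum_{\substack{Z\subset\La\\ Z\cap L\neq\emptyset,\ Z\cap R\neq\emptyset}}\Phi(Z,t),\qquad
v=\sup_{\La,\,t}\norm{V_\La(t)}.
\end{equation}
Let $U_\La(t)$ solve $U_\La'=-iH_\La U_\La$ with $U_\La(0)=1$, and set $\tau^\La_t(A)=U_\La(t)^*AU_\La(t)$ for $A\in\A_\zz$. We call $\tau:[0,1]\to\Aut(\A_\zz)$ the \emph{quasi-local dynamics} of $\Phi$ if $\tau_t^\La(A)\to\tau_t(A)$ in norm for all $A$ and $t$. (The limit exists whenever $\norm{\Phi}_{0,\beta}<\infty$ for some $\beta>1$ \cite[Section 3]{NSY}.) Write
\[
\tau_{t,s}=\tau_s^{-1}\circ\tau_t,\qquad \tau^\La_{t,s}=(\tau^\La_s)^{-1}\circ\tau^\La_t .
\]
Then also $\tau^\La_{t,s}(A)\to\tau_{t,s}(A)$. Indeed, for $B=\tau_{t,s}(A)$ we have $\Vert\tau^\La_{t,s}(A)-B\Vert=\Vert\tau_t^\La(A)-\tau_s^\La(B)\Vert\to0$.

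\medskip

Let $\pi_\omega$ denote the GNS representation of $\omega$. The state $\omega$ is a \emph{factor state} if $\pi_\omega$ generates a factor. Two states are \emph{quasi-equivalent}, $\omega\sim\varphi$, if $\pi_\omega(A)\mapsto\pi_\varphi(A)$ extends to an isomorphism of the generated von Neumann algebras. Thus being a factor state depends only on the quasi-equivalence class, and composition with an automorphism preserves both notions.

\begin{definition}
A state of $\A_\zz$ is \textbf{split} if it is quasi-equivalent to a product state.
\end{definition}

We use two textbook facts \cite[Sections 10.3 and 11.2]{KR}.
\begin{itemize}
\item[(F1)] A nonzero subrepresentation of a factor representation is quasi-equivalent to it. A tensor product of two factors is a factor.
\item[(F2)] Two factor states $\omega,\varphi$ with $\norm{\omega-\varphi}<2$ are quasi-equivalent.
\end{itemize}
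To recall why (F2) holds, note that factor states which are not quasi-equivalent are disjoint. In that case $1\oplus(-1)$ lies in the von Neumann algebra generated by $\pi_\omega\oplus\pi_\varphi$, and Kaplansky's density theorem gives $\norm{\omega-\varphi}=2$.

\section{Split states}

\subsection{States close to a product state}

\begin{lemma}\label{lem:near}
If $\rho$ is a factor state and $\norm{\rho-\psi}<2/3$ for some product state $\psi$, then $\rho$ is split.
\end{lemma}

\begin{proof}
A central element of $\pi_\rho(\A_L)''$ commutes with $\pi_\rho(\A_L)$ and with $\pi_\rho(\A_R)$. It is therefore central in $\pi_\rho(\A_\zz)''$, hence a scalar. So $\pi_\rho$ restricts to a factor representation of $\A_L$, which contains the GNS representation of $\rho|_L$. The same holds on the right. By (F1), $\rho|_L\otimes\rho|_R$ is a factor state.

Restricting a functional, or tensoring it with a state, does not increase its norm. Hence
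\[
\norm{\rho-\rho|_L\otimes\rho|_R}
\leq\norm{\rho-\psi}+\norm{(\psi-\rho)|_L\otimes\psi|_R}+\norm{\rho|_L\otimes(\psi-\rho)|_R}
\leq3\norm{\rho-\psi}<2 .
\]
By (F2), $\rho\sim\rho|_L\otimes\rho|_R$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $\tau$ be the quasi-local dynamics of an interaction with $v<\infty$. For every product state $\varphi$ and all $s,t\in[0,1]$, there is a product state $\psi$ with $\norm{\varphi\circ\tau_{t,s}-\psi}\leq2v|t-s|$.
\end{lemma}

\begin{proof}
Fix $s$ and $\La$. Let $U(t)$ and $W(t)$ be the unitaries solving
\[
U'=-iH_\La U,\qquad W'=-i(H_\La-V_\La)W,\qquad U(s)=W(s)=1 .
\]
Then $U(t)=U_\La(t)U_\La(s)^*$ implements $\tau^\La_{t,s}$. Since $(W^*U)'=-iW^*V_\La U$, we have $\norm{U(t)-W(t)}\leq v|t-s|$, and so
\begin{equation}\label{eq:compare}
\norm{\tau^\La_{t,s}(A)-W(t)^*AW(t)}\leq2v|t-s|\norm{A},\qquad A\in\A_\zz .
\end{equation}
No term of $H_\La-V_\La$ crosses the cut, so $W(t)$ is the product of a unitary in $\A_L$ and a unitary in $\A_R$. Thus $\psi_\La=\varphi(W(t)^*\,\cdot\,W(t))$ is a product state. Let $\psi$ be a weak-$*$ cluster point of the $\psi_\La$ as $\La\uparrow\zz$. It is a product state, because the defining identity is preserved under weak-$*$ limits. Applying $\varphi$ in \eqref{eq:compare} and passing to the limit gives $|\varphi(\tau_{t,s}(A))-\psi(A)|\leq2v|t-s|\norm{A}$.
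\end{proof}

\subsection{Stability under automorphic equivalence}

\begin{theorem}\label{thm:main}
Let $\tau$ be the quasi-local dynamics of an interaction $\Phi$. Assume that $\norm{\Phi}_{0,\beta}<\infty$ for some $\beta>2$, or more generally that $v<\infty$. Let $\omega_0$ be a factor state and $t\in[0,1]$. Then $\omega_t=\omega_0\circ\tau_t$ is a factor state, and it is split if and only if $\omega_0$ is split.
\end{theorem}

\begin{proof}
Every set which crosses the cut contains a pair $x\leq0<y$, and exactly $r$ such pairs have $y-x=r$. For $\beta>2$ this gives
\[
v\leq\norm{\Phi}_{0,\beta}\sum_{r\geq1}\frac{r}{(1+r)^\beta}<\infty .
\]
Each $\omega_t$ is a factor state, since $\tau_t$ is an automorphism. Suppose that $\omega_s\sim\varphi$ for a product state $\varphi$, and that $3v|t-s|<1$. Then
\[
\omega_t=\omega_s\circ\tau_{t,s}\sim\varphi\circ\tau_{t,s}.
\]
The right-hand side is thus a factor state. By Lemma \ref{lem:short} its distance to some product state is less than $2/3$, so it is split by Lemma \ref{lem:near}. Hence $\omega_t$ is split. Any two times in $[0,1]$ are joined by finitely many such steps.
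\end{proof}

Since the conclusion is an equivalence, $\tau_t^{-1}$ also preserves split factor states. This covers the opposite time ordering, $\frac{d}{dt}\tau^\La_t(A)=i[H_\La(t),\tau^\La_t(A)]$, which yields the inverse of the dynamics of $-\Phi$.

\medskip

The product state can always be taken to be the product of the restrictions (cf. \cite[Corollary 2.4]{Mo}).

\begin{corollary}\label{cor:restrictions}
In Theorem \ref{thm:main}, if $\omega_0$ is split, then $\omega_t\sim\omega_t|_L\otimes\omega_t|_R$ for all $t\in[0,1]$.
\end{corollary}

\begin{proof}
For a factor state $\rho$, the proof of Lemma \ref{lem:near} and (F1) show that the GNS representation of $\rho|_L$ is quasi-equivalent to the restriction of $\pi_\rho$ to $\A_L$, and likewise on the right. So quasi-equivalent factor states have quasi-equivalent restrictions. If $\omega_t\sim\varphi$ with $\varphi$ a product state, then tensoring the two isomorphisms gives $\omega_t|_L\otimes\omega_t|_R\sim\varphi|_L\otimes\varphi|_R=\varphi\sim\omega_t$.
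\end{proof}

\subsection{Comment on the decay exponent}

The condition $\beta>2$ cannot be relaxed. The example below uses blocks of spins in GHZ states to make many weak couplings add coherently, a device familiar from fast state transfer \cite{E}.

\begin{proposition}\label{prop:sharp}
There are a time-independent two-body interaction with $\norm{\Phi}_{0,2}<\infty$ and a pure product state $\omega_0$ such that $\omega_0\circ\tau_1$ is not split.
\end{proposition}

\begin{proof}
For $k\geq0$ let $I_k=\{2^k,\dots,2^{k+1}-1\}$ and $I_k'=\{1-y:y\in I_k\}$. These intervals partition $R$ and $L$, respectively. Choose orthonormal vectors $e_\pm\in\cc^d$, and let $S_x$ be the operator $|e_+\rangle\langle e_+|-|e_-\rangle\langle e_-|$ at the site $x$. Put
\[
\Phi(\{x,y\})=\frac{\pi}{4}\,4^{-k}S_xS_y,\qquad x\in I_k',\ y\in I_k,
\]
and let all other terms vanish. Such pairs satisfy $1+|x-y|\leq4\cdot2^k$, and the terms containing a given site have total norm at most $\pi/4$. Hence $\norm{\Phi}_{0,2}\leq4\pi$. Each block $I_k'\cup I_k$ evolves independently of the others.

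On any of the intervals, let $|\pm\rangle$ be the vector with every spin equal to $e_\pm$. Let $\omega_0$ be the tensor product of the vector states $(|+\rangle+|-\rangle)/\sqrt2$ over all the intervals $I_k$ and $I_k'$. For $a,b=\pm1$, the Hamiltonian of the block $I_k'\cup I_k$ acts on $|a\rangle\otimes|b\rangle$ as the scalar $\pi ab/4$. At time $1$ the block is therefore in the state
\[
\xi_k=\frac12\sum_{a,b=\pm1}e^{-i\pi ab/4}\,|a\rangle\otimes|b\rangle .
\]
The matrix of coefficients is $1/\sqrt2$ times a unitary, so $|\langle\xi_k,\eta\otimes\zeta\rangle|^2\leq1/2$ for all unit vectors $\eta,\zeta$. Let $P_k\in\A_{I_k'\cup I_k}$ be the projection onto $\xi_k$. Then $\omega_0(\tau_1(P_k))=1$, while $\psi(P_k)\leq1/2$ for every product state $\psi$.

On the other hand, if $\omega\sim\psi$ are factor states, then $\omega(B_k)-\psi(B_k)\to0$ for every bounded sequence of local observables whose supports eventually avoid each finite set \cite[Corollary 2.6.11]{BR}. So $\omega_0\circ\tau_1$ is not quasi-equivalent to a product state.
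\end{proof}

\section{Application to SPT phases}

The estimate \eqref{eq:compare} also gives the invariance of the index. In this section we assume $\norm{\Phi}_{0,\beta}<\infty$ with $\beta>2$, and we now do use the half-chain dynamics. Deleting the terms which cross the cut does not increase $\norm{\Phi}_{0,\beta}$, so the remaining terms have quasi-local dynamics $\tau^\cup_t=\tau_t^L\otimes\tau_t^R$ \cite[Section 3]{NSY}.

\begin{lemma}\label{lem:cup}
For every factor state $\omega_0$ and every $t\in[0,1]$, we have $\omega_t=\omega_0\circ\tau_t\sim\omega_0\circ\tau_t^\cup$.
\end{lemma}

\begin{proof}
Letting $\La\uparrow\zz$ in \eqref{eq:compare} gives $\Vert\omega_t-\omega_s\circ\tau^\cup_{t,s}\Vert\leq2v|t-s|$. If the claim holds at time $s$ and $v|t-s|<1$, then (F2) gives $\omega_t\sim\omega_s\circ\tau_{t,s}^\cup\sim\omega_0\circ\tau_t^\cup$. Now iterate from $s=0$.
\end{proof}

Let $\Xi$ be time reversal, the antilinear $*$-automorphism which changes the sign of every spin operator. Let $\omega$ be a pure split state which is $\Xi$-invariant, meaning that $\omega(\Xi(A^*))=\omega(A)$ for all $A$. The GNS representation of $\omega|_R$ generates a type I factor \cite{Ma1, Ma2}, so it is quasi-equivalent to an irreducible representation $\pi$ of $\A_R$. By \cite[Theorem 2.2]{O}, there is an antiunitary $J$ with
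\begin{equation}\label{eq:J}
\pi(\Xi(A))=J\pi(A)J^*,\qquad A\in\A_R,
\end{equation}
and $J^2=\sigma_\omega1$ for a sign $\sigma_\omega$ which does not depend on the choice of $\pi$ or $J$. This sign is Ogata's $\zz_2$-index.

\begin{proposition}\label{prop:index}
Suppose $\Xi(\Phi(Z,t))=-\Phi(Z,t)$ for all $Z$ and $t$. If $\omega_0$ is a pure, split, $\Xi$-invariant state, then so is $\omega_t$, and $\sigma_{\omega_t}=\sigma_{\omega_0}$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
The map $\Xi$ fixes $iH_\La(t)$, hence $U_\La(t)$, and so it commutes with $\tau_t$. For the same reason it commutes with $\tau_t^R$. Thus $\omega_t$ is pure and $\Xi$-invariant, and it is split by Theorem \ref{thm:main}. Lemma \ref{lem:cup} and the proof of Corollary \ref{cor:restrictions} give $\omega_t|_R\sim\omega_0|_R\circ\tau_t^R$. If $\pi$ and $J$ are chosen for $\omega_0$, we may therefore choose $\pi\circ\tau_t^R$ for $\omega_t$. This representation satisfies \eqref{eq:J} with the same $J$.
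\end{proof}

In the application to paths of gapped interactions, $\tau$ is the spectral flow of \cite{BMNS, NSY}. Its construction, symmetry and decay are separate inputs, which we do not reprove; see \cite[Section 3]{Mo}.

\end{document}
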